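# A square and a hexagon: a short proof of the presentation of the pure symmetric automorphism group of a free product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the presentation of the group of pure symmetric outer automorphisms of a free product $G_1*\dots*G_n$ of arbitrary non-trivial groups. An automorphism determines $n$ vertices of one fixed rooted tree, and a partial conjugation moves just one of them. Any two ways of moving towards the root are connected by squares and hexagons, which are the defining relations. The only outside result used is the normal form theorem for free products.

## 1. Introduction

### The theorem

Let $G=G_1*\dots*G_n$, where $n\ge2$ and the $G_i$ are arbitrary non-trivial groups. Automorphisms act on the right: $x^\alpha$ is the image of $x$ under $\alpha$, and $\alpha\beta$ means first $\alpha$, then $\beta$.

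Let $A$ be the group of *pure symmetric* automorphisms, those that send each $G_i$ onto a conjugate of itself. Put
$$\operatorname{Out}(G;G_1,\dots,G_n)=A/\operatorname{Inn}(G),\qquad \Phi=\prod_{i=1}^n\operatorname{Aut}(G_i)\le A .$$
For $g\in G_i$, let $\operatorname{ad}_i(g)\in\Phi$ act by $x\mapsto g^{-1}xg$ on $G_i$ and trivially on the other factors.

For $i\ne j$, let $G_{ij}$ be an abstract copy of $G_i$, with an isomorphism $f_{ij}\colon G_i\to G_{ij}$. The element $f_{ij}(g)$ represents the *partial conjugation* that acts by $x\mapsto gxg^{-1}$ on $G_j$ and trivially on the other factors.

Consider the following relations. In each, different letters denote different indices, and $g,h$ range over the appropriate factors.

- **(R1)** $[f_{ij}(g),f_{ik}(h)]=1$.
- **(R2)** $[f_{ij}(g),f_{kl}(h)]=1$.
- **(R3)** $[f_{jk}(g),\,f_{ij}(h)f_{ik}(h)]=1$.
- **(R4)** $\prod_{j\ne i}f_{ij}(g)=\operatorname{ad}_i(g)$.
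- **(R5)** $\varphi^{-1}f_{ij}(g)\varphi=f_{ij}(g^\varphi)$ for $\varphi\in\Phi$.

**Theorem.** *The group $A$ is the quotient of the free product of $\Phi$ and the $n(n-1)$ groups $G_{ij}$ by (R1), (R2), (R3) and (R5). Adding (R4) gives $\operatorname{Out}(G;G_1,\dots,G_n)$.*

For $n\ge5$ the second assertion is the main theorem of Iveson [I1, §4.1], whose numbering of the relations we keep.

### Previous proofs

Presentations of $\operatorname{Aut}(G)$ for freely indecomposable factors are due to Fouxe-Rabinovitch [FR]. McCool [Mc] proved that (R1)–(R3) present the group of basis-conjugating automorphisms of a free group. There are two standard routes to such results for free products.

*Peak reduction for Whitehead automorphisms.* Gilbert [Gi] obtained a concise presentation of $\operatorname{Aut}(G)$, building on Collins and Zieschang [CZ]. Griffin [Gr, Proposition 1.1] records the presentation of the group generated by partial conjugations for arbitrary factors, and refers to Gilbert for the proof. This route enlarges the generating set to the multiple Whitehead automorphisms, which move many factors at once, and analyses their effect on lengths of cyclic words.

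*Actions on complexes.* McCullough and Miller [MM] and Guirardel and Levitt [GL] constructed spaces on which the outer group acts, and proved them contractible. Brown's theorem [B] then gives a presentation from the cell stabilisers.

Iveson's proof [I1] combines the two routes. It applies Brown's theorem to a 2-complex with eleven types of vertex. Simple connectivity is proved by peak reduction in a second complex, using multiple Whitehead automorphisms, subword counts and five main cases.

Iveson later gave a separate geometric proof of generation [I2]. Wade [W] obtains generators in the free group case by Stallings folds, and reports that Carette's thesis uses folds to obtain finite presentations under a hypothesis on the factors. For [FR], [Gi], [CZ] and that thesis I rely on the accounts in [I1], [Gr] and [W].

### What is new

The contribution is the proof, in particular Lemma 3. We work in $A$, passing to the outer group only at the end. This allows us to measure an automorphism by the sum of the distances from a fixed root to $n$ vertices of a tree.

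For this height, peak reduction works with the generators $f_{ij}(g)$ themselves. The generators that lower the height correspond exactly to the comparable pairs among the $n$ vertices. Two such pairs either do not interact, which gives (R1) or (R2), or lie in a chain of three vertices, which gives (R3). The only estimate needed is the triangle inequality. We use no multiple Whitehead automorphisms, subword counts, complexes of splittings or Brown's theorem, and we do not assume a generating set.

The surrounding ideas are classical. Shortening conjugating words to prove generation is a form of Nielsen reduction, used by Artin [A] for braids. For basis-conjugating automorphisms, see Humphries [H] on generation and Gutiérrez and Krstić [GK] on normal forms. Lemma 2 is a ping-pong argument. Proposition 4 is the usual last step of peak reduction, or of Newman's diamond lemma [N].

## 2. The height

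### The tree

Let $T$ be the graph whose vertices are the elements $w\in G$ and the cosets $wG_i$, with $w$ joined to $wG_1,\dots,wG_n$. Paths without backtracking from $1$ to $w$ correspond to reduced expressions for $w$. So $T$ is a tree, by the normal form theorem. It is the usual Bass–Serre tree [S], and $G$ acts on it by left multiplication.

Root $T$ at the vertex $o=1$. Write $d$ for distance and $|v|=d(o,v)$. Write $u<v$ if $u\neq v$ and $u$ lies on the geodesic $[o,v]$.

The *branches* at a coset vertex $u=wG_i$ are the components of $T\setminus\{u\}$. The *root branch* is the one containing $o$. Thus $u<v$ exactly when $v$ lies in one of the other branches. The stabiliser $wG_iw^{-1}$ of $u$ permutes the neighbours of $u$, and hence the branches at $u$, simply transitively. Being non-trivial, it fixes no other vertex.

For $\alpha\in A$, let $v_i(\alpha)$ be the unique vertex fixed by $G_i^\alpha$. It is a coset of $G_i$, and its stabiliser is $G_i^\alpha$. In particular, these $n$ vertices are distinct. We abbreviate $v_i(\alpha)$ to $v_i$, and define the *height*
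$$\|\alpha\|=|v_1|+\dots+|v_n| .$$

### Descents

For $s=f_{ij}(g)$, write $s\alpha$ for the product of the corresponding partial conjugation with $\alpha$. Then $s\alpha$ agrees with $\alpha$ on every factor except $G_j$, and $G_j^{s\alpha}=g^\alpha G_j^\alpha(g^\alpha)^{-1}$. Hence
$$v_j(s\alpha)=g^\alpha v_j,\qquad v_k(s\alpha)=v_k\quad(k\ne j).\tag{1}$$
Call $s$ a *descent at $\alpha$* if $\|s\alpha\|<\|\alpha\|$.

Given $\alpha$ and $i\neq j$, there is exactly one $g\in G_i$ such that $g^\alpha$ carries the branch at $v_i$ containing $v_j$ to the root branch. For this $g$, put $s_{ij}=f_{ij}(g)$.

**Lemma 1.** *On $G_{ij}$, the function $s\mapsto\|s\alpha\|$ is constant except at $s_{ij}$, where it is strictly smaller. Consequently the descents at $\alpha$ are exactly the $s_{ij}$ with $v_i<v_j$.*

*Proof.* Every $a\in G_i^\alpha$ fixes $v_i$, so
$$|av_j|\le|v_i|+d(v_i,av_j)=|v_i|+d(v_i,v_j).$$
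The right side does not depend on $a$. The inequality is strict exactly when $av_j$ lies in the root branch at $v_i$. By (1), this proves the first assertion. The second follows because $s_{ij}\ne1$ exactly when $v_i<v_j$. ∎

**Lemma 2.** *If there is no descent at $\alpha$, then $\alpha\in\Phi$.*

*Proof.* By Lemma 1, the $v_i$ are pairwise incomparable. Put $X_i=\{v: v_i<v\}$. Then the root branch at $v_i$ contains $o$ and every $X_j$ with $j\ne i$. Each non-trivial element of $G_i^\alpha$ maps this branch into $X_i$.

Every $w\ne1$ in $G$ is a product of non-trivial elements of the groups $G_i^\alpha$, with consecutive terms in different groups. Applying the terms to $o$ one at a time shows that the vertex $w=wo$ lies in some $X_i$.

Now take $1\ne w\in G_k$. The geodesic $[o,w]$ has vertices $o,\ G_k,\ w$, so some $v_i$ is the coset $G_k$. This forces $i=k$ and $G_k^\alpha=G_k$. As $k$ was arbitrary, $\alpha\in\Phi$. ∎

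## 3. The square and the hexagon

We first check that the relations for $A$ hold among the automorphisms.

- The map $G_{ij}\to A$ is a homomorphism, since $f_{ij}(g)f_{ij}(h)$ sends $x\in G_j$ to $ghxh^{-1}g^{-1}$.
- In (R1) and (R2), the two maps move different factors, and both fix $g$ and $h$.
- In (R3), $f_{ij}(h)f_{ik}(h)$ acts on $G_j*G_k$ as conjugation by $h$, while $f_{jk}(g)$ preserves $G_j*G_k$ and fixes $h$. Both maps fix the other factors pointwise.
- Both sides of (R5) send $x\in G_j$ to $g^\varphi x(g^\varphi)^{-1}$ and fix the other factors pointwise.

Let $F$ be the abstract group obtained from the free product of the $G_{ij}$ by imposing (R1)–(R3). We now have a homomorphism $F\to A$, and we show that it is injective.

A *step* is an arrow $\beta\xrightarrow{\,s\,}s\beta$, where $\beta\in A$ and $s$ is a non-trivial element of some $G_{ij}$. A *path* is a finite, possibly empty, sequence of consecutive steps. If its steps use $s_1,\dots,s_m$ in that order, its *label* is $s_m\cdots s_1\in F$.

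**Lemma 3.** *If $s$ and $t$ are descents at $\alpha$, there is a path from $s\alpha$ to $t\alpha$ with label $ts^{-1}$, all of whose points have height less than $\|\alpha\|$.*

*Proof.* Write $s\sim t$ if such a path exists. Since paths can be reversed and concatenated, this is an equivalence relation on the descents at $\alpha$.

**The square.** Suppose $s=s_{ij}$ and $t=s_{kl}$ are descents with $j\notin\{k,l\}$ and $l\notin\{i,j\}$. Then $st=ts$ in $F$, by (R1) if $i=k$ and by (R2) otherwise. So
$$s\alpha\xrightarrow{\ t\ }ts\alpha=st\alpha\xrightarrow{\ s^{-1}\ }t\alpha$$
has label $s^{-1}t=ts^{-1}$. As $s\alpha$ agrees with $\alpha$ on $G_k$ and $G_l$, (1) shows that $t$ is still a descent at $s\alpha$. Hence $s\sim t$.

**The hexagon.** Suppose $v_i<v_j<v_k$. We show that the three descents
$$p=s_{ij},\qquad q=s_{ik},\qquad r=s_{jk}$$
are equivalent. The square gives $p\sim q$.

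The vertices $v_j$ and $v_k$ lie in the same branch at $v_i$. So $p=f_{ij}(h)$ and $q=f_{ik}(h)$ for the *same* $h\in G_i$. By (R3), $r$ commutes with $pq$ in $F$. Thus
$$q\alpha\xrightarrow{\ p\ }pq\alpha\xrightarrow{\ r\ }rpq\alpha=pqr\alpha\xrightarrow{\ p^{-1}\ }qr\alpha\xrightarrow{\ q^{-1}\ }r\alpha$$
has label $(pq)^{-1}rp=rq^{-1}$.

Write $r=f_{jk}(g)$, and put $a=h^\alpha$ and $b=g^\alpha$. All points of the path agree with $\alpha$ on $G_i$, so $p$ and $q$ always move their respective vertices by $a$. By (1), only the $j$-th and $k$-th vertices change, and they are as follows.

| | $q\alpha$ | $pq\alpha$ | $pqr\alpha$ | $qr\alpha$ | $r\alpha$ |
|---|---|---|---|---|---|
| $j$-th vertex | $v_j$ | $av_j$ | $av_j$ | $v_j$ | $v_j$ |
| $k$-th vertex | $av_k$ | $av_k$ | $abv_k$ | $abv_k$ | $bv_k$ |

Since $p,q,r$ are descents, $|av_j|<|v_j|$, $|av_k|<|v_k|$ and $|bv_k|<|v_k|$. Since $b$ fixes $v_j$,
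$$|abv_k|\le|av_j|+d(av_j,abv_k)=|av_j|+d(v_j,v_k)<|v_j|+d(v_j,v_k)=|v_k| .$$
So all five points are lower than $\alpha$, and $q\sim r$.

**There are no other cases.** By Lemma 1, two distinct descents have the form $s_{ij}$ and $s_{kl}$, with $v_i<v_j$, $v_k<v_l$ and $(i,j)\neq(k,l)$. If the square does not apply, one of the following holds.

- $j=k$, and then $v_i<v_j<v_l$.
- $l=i$, and then $v_k<v_i<v_j$.
- $j=l$, and then $v_i$ and $v_k$ are distinct vertices of $[o,v_j]$, hence comparable.

Each time, both descents belong to a chain of three vertices, and the hexagon case applies. ∎

**Proposition 4.** *The homomorphism $F\to A$ is injective.*

*Proof.* Every element of the kernel is the label of a closed path. Suppose some closed path has non-trivial label, and choose one whose maximal height $N$ is as small as possible.

First we remove the steps $\beta\xrightarrow{\,s\,}s\beta$ with $\|s\beta\|=\|\beta\|$. If $s\in G_{ij}$, Lemma 1 gives a unique $m\in G_{ij}$ minimising $\|m\beta\|$. By uniqueness, $m$ is neither $1$ nor $s$. Replace the step by
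$$\beta\xrightarrow{\ m\ }m\beta\xrightarrow{\ sm^{-1}\ }s\beta ,$$
which has the same label and a strictly lower midpoint.

Now every step changes the height, so some point has height less than $N$. Start the closed path there; this only conjugates its label. Every visit to height $N$ then has the form
$$s\alpha\xrightarrow{\ s^{-1}\ }\alpha\xrightarrow{\ t\ }t\alpha ,$$
where $s$ and $t$ are descents at $\alpha$. Different visits share no step. Replace each by the path of Lemma 3. The label is unchanged and the maximal height is now less than $N$, a contradiction. ∎

## 4. Proof of the theorem

Let $\Gamma$ be the quotient of the free product of $\Phi$ and the $G_{ij}$ by (R1), (R2), (R3) and (R5). Let $\pi\colon\Gamma\to A$ be the natural homomorphism.

*Surjectivity.* Starting from any $\alpha\in A$, apply descents for as long as possible. Heights are positive integers, so the process stops. By Lemma 2 it stops in $\Phi$. Hence $\alpha$ is in the image of $\pi$.

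*Injectivity.* By (R5), every element of $\Gamma$ can be written $u\varphi$, where $u$ comes from $F$ and $\varphi\in\Phi$. Suppose $\pi(u\varphi)=1$. Partial conjugations induce the identity on the quotient $G_1\times\dots\times G_n$ of $G$, while $\Phi$ acts faithfully on it. So $\varphi=1$, and then $u=1$ by Proposition 4.

*The outer group.* For $g\in G_i$, the relator
$$\operatorname{ad}_i(g)^{-1}\prod_{j\ne i}f_{ij}(g)$$
of (R4) acts as $x\mapsto gxg^{-1}$ on every factor, and hence on $G$. Since the $G_i$ generate $G$, these automorphisms generate the normal subgroup $\operatorname{Inn}(G)$. Imposing (R4) on $\Gamma\cong A$ therefore gives $A/\operatorname{Inn}(G)$. ∎

## 5. Remarks

**The generating groups embed.** In [I1], where $n\ge3$, the groups $\Phi$ and $G_{ij}$ are viewed as subgroups of the outer group. They do embed there. Each of their elements preserves two different factors $G_k$ and $G_l$. If it is conjugation by $w$, then $w$ fixes the vertices $G_k$ and $G_l$ of $T$, so $w\in G_k\cap G_l=\{1\}$.

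**Three or four factors.** The presentations in [I1, §§4.2–4.3] for $n=4$ and $n=3$ omit (R3), and they also follow from the theorem. If $\{i,j,k,l\}=\{1,2,3,4\}$, then (R1) and (R4) give
$$f_{ij}(h)f_{ik}(h)=\operatorname{ad}_i(h)f_{il}(h)^{-1}.$$
The right side commutes with $f_{jk}(g)$ by (R5) and (R2), so (R3) is redundant. For $n=3$ the same argument applies without the term $f_{il}(h)$.
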